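\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\w}{\mathrm{w}}
\newcommand{\Tube}{\operatorname{Tube}}
\newcommand{\Arf}{\operatorname{Arf}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ed}[1]{\xrightarrow{\ #1\ }}
\newcommand{\wt}{\widetilde}

\begin{document}
\title[The Tube map is not injective]{The Tube map is not injective on welded string links}
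\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We exhibit a non-trivial welded long knot $K$, with six crossings, whose image under Satoh's Tube map is smoothly unknotted. The Tube map is therefore injective neither on welded string links nor on welded arcs. For string links, this proves a conjecture of Audoux, Meilhan and Yasuhara. The long knot $K$ has infinite cyclic group and trivial finite type invariants. It is detected by a new invariant, the Arf invariant of a framed surface of colorings of a diagram by the $3$-sphere. We also show that $K$ has order two, and that it accounts for the whole difference between welded string links and their ribbon presentations: two welded string links define the same welded graph if and only if they differ by tying $K$ into some of their components.
\end{abstract}

\maketitle

\section{Introduction}

Welded knotted objects are virtual diagrams considered up to one extra move, which lets two consecutive over-crossings of a strand trade places \cite{FRR}. Their topological meaning comes from the \emph{Tube map} of T.~Yajima and S.~Satoh \cite{Yajima,Satoh}, which turns each strand into a tube in $4$-space. It sends welded string links onto ribbon annuli in the $4$-ball, welded arcs onto ribbon $2$-knots, and welded knots onto ribbon tori. Through this map, diagrammatic results such as those of the Arrow calculus of J.-B.~Meilhan and A.~Yasuhara \cite{MY} become statements about knotted surfaces.

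A basic problem of the subject is whether the Tube map is injective, that is, whether welded moves give a Reidemeister theorem for these surfaces; see \cite{Satoh,WKO1,ABMW,AMY}. For closed knots, the Tube map is known to be invariant under a global reversal of the diagram, which can change the welded knot \cite{Winter,IK}. This symmetry is not available for string links, and the question has remained open there. The Tube map is injective on welded braids \cite{BH}, and on welded string links up to homotopy \cite{ABMW}. There are also Reidemeister theorems for ribbon tori \emph{equipped with a filling} \cite{Audoux,DM}. In the opposite direction, B.~Audoux, Meilhan and Yasuhara found an infinite family of moves, called $\Upsilon$ moves, which preserve the Tube map, and conjectured that they obstruct its injectivity \cite{AMY}. To our knowledge, no invariant was known to change under such a move.

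\medskip

In this paper, we settle the problem for string links and for arcs. Let $K$ be the welded long knot with Gauss code
\[
 O_2\,O_5\,U_1\,U_2\,U_3\,O_1\,O_6\,U_4\,U_5\,U_6\,O_3\,O_4,
\]
where crossings $1,3,5$ are positive and crossings $2,4,6$ are negative.

\begin{thm}[Thm.~\ref{thm:main}]\label{thm1}
The long knot $K$ is not trivial, even as a welded arc, whereas $\Tube(K)$ is smoothly isotopic, relative to its boundary, to the trivial annulus. Hence the Tube map is injective neither on welded arcs, nor on $n$-component welded string links for any $n\ge1$.
\end{thm}

Unknotting $\Tube(K)$ is easy; the difficulty is to tell $K$ from the trivial long knot $\1$. The group of $K$ is infinite cyclic, so $K$ has trivial peripheral system and trivial Alexander polynomial. By \cite[Thm.~3]{MY}, it is then $\w_k$-equivalent to $\1$ for all $k$, and no finite type invariant detects it. We use instead the following.

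\begin{thm}[Thms.~\ref{thm:inv} and \ref{thm:comp}]\label{thm2}
There is a $\Z/2$-valued invariant $\Phi$ of welded long knots, and of welded arcs, with infinite cyclic group, such that $\Phi(\1)=0$ and $\Phi(K)=1$.
\end{thm}

The construction starts from representations of the group in $U(2)$, with the angle of the meridian as a parameter, as in the work of X.-S.~Lin \cite{Lin} and of M.~Heusener and J.~Kroll \cite{HK} on $SU(2)$. The new idea is to let this angle \emph{increase along the knot}. The solutions of the Wirtinger equations are then no longer representations, and they record the order in which the over-crossings are met. Over a suitable disk of parameters they form a framed surface with one boundary circle, and $\Phi$ is its Arf invariant.

\medskip

We also prove a converse. The Tube map factors through the \emph{welded graphs} of \cite{AMY}, which are a combinatorial form of ribbon presentations up to stable equivalence. It is shown in \cite{AMY} that two welded string links have the same welded graph exactly when they are related by $\Upsilon$ moves. This infinite family reduces to a single move. For $I\subset\{1,\dots,n\}$, denote by $K_I$ the trivial $n$-component string link with a copy of $K$ tied into the $i$th strand for each $i\in I$.

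\begin{thm}[Thm.~\ref{thm:converse}]\label{thm3}
We have $K\cdot K=\1$, and the $2^n$ string links $K_I$ form a group isomorphic to $(\Z/2)^n$. Two $n$-component welded string links $L$ and $L'$ have the same welded graph if and only if $L'=L\cdot K_I$ for some $I$.
\end{thm}

\noindent In particular, the monoid of welded long knots has a non-trivial invertible element, in contrast with that of classical knots.

\medskip

Here is the plan of the paper. Section \ref{sec:review} fixes a notation for diagrams in terms of words, and recalls welded graphs and the Tube map. The invariant $\Phi$ is defined in Section \ref{sec:arf}. It is evaluated on $K$ in Section \ref{sec:K}, where Theorem \ref{thm1} is deduced. Theorem \ref{thm3} is proved in Section \ref{sec:converse}. Section \ref{sec:end} discusses what remains open, notably the case of closed knots.

\section{A short review of welded objects and the Tube map}\label{sec:review}

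\subsection{Diagrams and words}

A \emph{welded string link} is a virtual string link diagram, up to generalized Reidemeister moves and OC moves; see \cite[\S2]{MY}. A \emph{welded long knot} is a welded string link with one component. A \emph{welded arc} is a welded long knot up to one more move, which deletes a crossing whose under-pass is adjacent to an endpoint \cite[\S10.1]{MY}.

The following notation is taken from \cite{AMY}.

\begin{definition}
A \emph{w-forest} is an ordered union of finite trees with oriented edges. Each tree has an initial and a terminal \emph{marked} vertex, and each edge is labeled by an element of the free group on the set of all vertices. The \emph{relation} of an edge $v\ed{w}v'$ is $v'=w^{-1}vw$. An edge labeled $1$ is \emph{empty}, and a vertex which occurs in no label is \emph{idle}. A w-forest is \emph{linear} if each tree is a path, oriented from its initial to its terminal vertex.
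\end{definition}

We let the two marked vertices of a tree coincide; they can always be separated by an empty edge.

A string link diagram gives a linear w-forest. Its vertices are the arcs of the diagram. Each classical crossing gives an edge between its two under-arcs, labeled by the over-arc raised to the sign of the crossing. The relations then form the Wirtinger presentation of the \emph{group} of the diagram. Conversely, a linear w-forest determines a welded string link: each letter $v^{\pm1}$ of a label is read as a crossing of sign $\pm1$ under the arc containing $v$. The order of the over-passes on an arc is irrelevant by the OC move, and free reduction of a label is a Reidemeister II move.

In this notation, the long knot of the introduction is
\begin{equation}\label{eq:K}
 K:\qquad p\ed{g}b\ed{g^{-1}}p',\qquad\text{where } g=b\,p^{-1}p'.
\end{equation}
Its two relations imply $p=p'$, and then $b=b^{-1}pb$, so that $b=p$. Thus the group of $K$ is infinite cyclic.

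\begin{lemma}\label{lem:words}
The welded string link of a linear w-forest is unchanged by the following operations and their inverses:
\begin{enumerate}
\item[(a)] contracting an empty edge, or erasing an unmarked idle vertex and multiplying the two adjacent labels;
\item[(b)] replacing the label $w$ of an edge $v\to v'$ by $v^{\pm1}w$ or by $w(v')^{\pm1}$;
\item[(c)] changing the label of one edge modulo the relations of the \emph{other} edges.
\end{enumerate}
\end{lemma}

\begin{proof}
Operation (a) does not alter the diagram, and (b) is a Reidemeister I move. For (c), it is enough to replace one letter $v'$ by $w^{-1}vw$, where $v\ed{w}v'$ is another edge. By subdividing that edge, we may assume that $w$ is a single letter. The replacement is then a Reidemeister II move followed by a Reidemeister III move, in the form of the Slide move of \cite[\S4.3]{MY}.
\end{proof}

\subsection{Welded graphs and the Tube map}\label{sec:graphs}

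The \emph{welded graph} of a w-forest is its class under the following moves and their inverses \cite[\S1.2]{AMY}.
\begin{enumerate}
\item[(C)] Contract an empty edge having an unmarked end.
\item[(OR)] Reverse an edge and invert its label.
\item[(S)] At an unmarked idle vertex whose edges all point outwards, multiply their labels on the left by a same word in the other vertices.
\item[(R1)] Replace the label $w$ of an edge $v\to v'$ by $v^{\pm1}w$.
\item[(R3)] Insert, in the label of an edge, the relator of another edge.
\end{enumerate}
Equivalent diagrams have the same welded graph.

The Tube map has the following description. Take a trivial surface in the $4$-ball, made of a disk for each of the $2n$ marked vertices and of a sphere for each other vertex. Its complement has free fundamental group on the vertices. For each edge, attach a thin tube along an arc reading the label, compatibly with orientations. Such a tube depends only on the homotopy class of its core \cite{Boyle}. The result is a union of $n$ annuli. For a linear w-forest it is Satoh's surface, and its smooth isotopy class relative to the boundary depends only on the welded graph \cite[Prop.~1.12]{AMY}. The $2$-knot of a welded arc is obtained by capping off the annulus of a long knot representing it.

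\section{An Arf invariant for welded long knots}\label{sec:arf}

\subsection{Admissible systems of equations}

We use standard facts on spin surfaces \cite{Pontryagin,Johnson,Kirby}. A spin structure on a compact surface $M$ determines a quadratic form $q$ on $H_1(M;\Z/2)$. On a simple closed curve, $q$ vanishes if and only if the induced spin structure bounds. If $\partial M$ is empty or connected, the intersection form is nondegenerate and $q$ has an Arf invariant $\Arf(M)\in\Z/2$. This invariant is additive when two such surfaces are glued along their boundary circles, and it is a spin cobordism invariant of closed surfaces.

Let $B$ be a closed $2$-disk.

\begin{definition}
A smooth map $F\colon B\times\R^N\to\R^N$ is \emph{admissible} if its zero set is compact and if, for each $z\in\partial B$, the map $F(z,\cdot)$ has exactly one zero, at which its differential is invertible.
\end{definition}

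The last condition then holds for all $z$ near $\partial B$. Modify $F$ on a compact subset of $\operatorname{int}(B)\times\R^N$ so that it becomes transverse to $0$. The zero set is now a compact surface $M\subset B\times\R^N$, possibly disconnected, with exactly one boundary circle. The differential of $F$ frames its normal bundle, and so gives it a spin structure. We set $\Arf(F):=\Arf(M)$.

\begin{lemma}\label{lem:ops}
The element $\Arf(F)$ is well defined. The following operations preserve admissibility and $\Arf(F)$.
\begin{enumerate}
\item \emph{Homotopy.} Deform $F$ through admissible maps whose zeros stay in a fixed compact set.
\item \emph{Change of coordinates.} Replace $F$ by $A\cdot(F\circ\psi)$, where $\psi$ is a diffeomorphism of $B\times\R^N$ over $B$, and $A\colon B\times\R^N\to GL_N(\R)$ is smooth.
\item \emph{Substitution.} Replace $F=(F',F'')$ by $(F',G'')$, where $G''$ agrees with $F''$ on the zero set of $F'$.
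\item \emph{Elimination.} Replace $\big(y-h(z,x),\,G(z,x,y)\big)$ by $G\big(z,x,h(z,x)\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A generic homotopy as in (1) has for zero set a compact framed $3$-manifold. Its boundary consists of the two surfaces, joined by an annulus, so their Arf invariants agree. Two transverse modifications of $F$ are joined by such a homotopy, namely the linear one. Hence $\Arf(F)$ is well defined.

In (2), the two surfaces are identified by $\psi$. Their stable framings differ by a map which extends to the contractible space $B\times\R^N$, so the quadratic forms agree.

For (3), use the linear homotopy, along which the zero set is constant. At the zero lying over $z\in\partial B$, the map $F'(z,\cdot)$ is a submersion. Since $G''-F''$ vanishes on its zero set, $d(G''-F'')$ vanishes on $\ker dF'(z,\cdot)$. The differential thus stays invertible.

For (4), a substitution followed by the change of coordinates $y\mapsto y+h(z,x)$ gives the system $\big(y,G(z,x,h(z,x))\big)$. Dropping $y$ only destabilizes the normal framing.
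\end{proof}

\subsection{Colorings with increasing angles}

For $\theta\in\R$ and a column vector $x\in\C^2$, consider the unitary matrix
\[
 R(\theta,x):=\exp\big(2\pi i\,\theta\,(|x|^2\,\mathrm{Id}-xx^*)\big).
\]
It fixes $x$, and it satisfies
\begin{equation}\label{eq:R}
 R(\theta,x)R(\theta',x)=R(\theta+\theta',x),\qquad U\,R(\theta,x)\,U^{-1}=R(\theta,Ux)\quad\text{for } U\in U(2).
\end{equation}
If $x$ lies in the unit sphere $S^3$, then $R(\theta,x)$ multiplies $x^\perp$ by $e^{2\pi i\theta}$; in particular it is the identity for $\theta\in\Z$. We fix the base point $\mathbf e=(1,0)\in S^3$.

\begin{convention}
In the rest of this section, $D$ is a long knot diagram \emph{with infinite cyclic group}. Its arcs are $a_0,\dots,a_m$, in this order. The $i$th crossing, for $1\le i\le m$, is the edge from $a_{i-1}$ to $a_i$, and we write its label as $a_{o(i)}^{\varepsilon_i}$.
\end{convention}

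We give each arc an angle, subject to a monotonicity condition. The space of parameters is the simplex
\[
 \Theta:=\{\theta=(\theta_0,\dots,\theta_m)\ ;\ 0\le\theta_0\le\theta_1\le\dots\le\theta_m\le1\}.
\]
Define $F_D=(F_1,\dots,F_m)\colon\Theta\times(\C^2)^m\to(\C^2)^m$ by
\[
 F_i(\theta,x):=x_i-U_i\,x_{i-1},\qquad\text{where } U_i:=R\big(\varepsilon_i\theta_{o(i)},x_{o(i)}\big)\text{ and } x_0:=\mathbf e.
\]
A zero of $F_D(\theta,\cdot)$ is a \emph{spherical $\theta$-coloring} of $D$. Since the $U_i$ are unitary, all the colors $x_i$ lie in $S^3$, and the zero set of $F_D$ is compact. The constant coloring $(\mathbf e,\dots,\mathbf e)$ is always a zero.

\begin{definition}
A parameter $\theta\in\Theta$ is \emph{rigid} if the constant coloring is the only zero of $F_D(\theta,\cdot)$, and the differential of $F_D(\theta,\cdot)$ is invertible there.
\end{definition}

Rigidity is an open condition. Let us make its second half explicit. At $x=y=\mathbf e$, the derivative of $R(\theta,y)x$ with respect to $x$ is $\diag(1,e^{2\pi i\theta})$. Since $R(\theta,x)x=x$, its derivative with respect to $y$ is $\diag(0,1-e^{2\pi i\theta})$. The kernel of the differential therefore consists of the vectors $\big((0,\zeta_i)\big)_i$ such that
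\[
 \zeta_i=r\big(\varepsilon_i\theta_{o(i)},\zeta_{o(i)}\big)(\zeta_{i-1}),\qquad\zeta_0=0,
\]
where $r(\theta,\zeta)$ is the rotation of $\C$ of angle $2\pi\theta$ about $\zeta$. We call these \emph{planar $\theta$-colorings}. So $\theta$ is rigid if and only if every spherical or planar $\theta$-coloring is constant.

\begin{remark}\label{rem:planar}
The rotations $r(\theta,\zeta)$ fix $\zeta$, are trivial for $\theta\in\Z$, and satisfy \eqref{eq:R} with $U(2)$ replaced by the group of direct isometries of $\C$. Both groups act transitively on colors. Our arguments for rigidity use nothing else, so we write them for spherical colorings only.
\end{remark}

For $k\le l$, denote by $\Theta[k,l]$ the face of $\Theta$ on which $\theta_j=0$ for $j<k$ and $\theta_j=1$ for $j>l$. We say that crossings $i$ and $i+1$ form a \emph{cancelling pair} if their labels are inverse to each other and $a_i$ is idle.

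\begin{lemma}\label{lem:rigid}
The following subsets of $\Theta$ consist of rigid parameters:
\begin{enumerate}
\item the diagonal $\theta_0=\dots=\theta_m$;
\item the faces $\Theta[k,k]$ and $\Theta[k,k+1]$;
\item the face $\Theta[i-1,i+1]$, if crossings $i$ and $i+1$ form a cancelling pair.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x$ be a $\theta$-coloring. In case (1), it follows from \eqref{eq:R} that $a_j\mapsto R(-\theta_0,x_j)$ respects the Wirtinger relations. All the $a_j$ are equal in the group of $D$, so all these matrices equal $R(-\theta_0,\mathbf e)$. Every $U_i$ then fixes $\mathbf e$, and $x$ is constant.

In the other cases $\theta$ lies in a face $\Theta[k,l]$, and $U_j$ is the identity unless $k\le o(j)\le l$. We claim that the non-idle arcs among $a_k,\dots,a_l$ all have color $x_k$. This is clear if $l=k$. If $l=k+1$, then $U_{k+1}$ fixes $x_k$ or $x_{k+1}$, and it maps the former to the latter, so they are equal. In case (3) we have $U_{i+1}U_i=\mathrm{Id}$, so $x_{i+1}=x_{i-1}$.

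It follows that every $U_j$ fixes $x_k$. Since $x_k=U_k\cdots U_1\mathbf e$, we get $x_k=\mathbf e$, and $x$ is constant.
\end{proof}

The edges $\Theta[m,m],\Theta[m-1,m-1],\dots,\Theta[0,0]$ form a path from $(0,\dots,0)$ to $(1,\dots,1)$, which raises the angles one at a time. Returning along the diagonal, we obtain a loop $\gamma_D$ of rigid parameters.

\begin{definition}
Let $u\colon B\to\Theta$ be a smooth map whose restriction to $\partial B$ is homotopic to $\gamma_D$ within the set of rigid parameters. We define
\[
 \Phi(D):=\Arf\big((z,x)\mapsto F_D(u(z),x)\big)\in\Z/2.
\]
\end{definition}

Since $\Theta$ is convex, such a map $u$ exists, and by Lemma \ref{lem:ops}(1) its choice does not matter. For the diagram without crossings the surface is $B$ itself, so $\Phi(\1)=0$.

\subsection{Invariance}

\begin{theorem}\label{thm:inv}
The element $\Phi(D)$ depends only on the welded arc represented by $D$. In particular, it is an invariant of welded long knots with infinite cyclic group.
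\end{theorem}

\begin{proof}
All moves preserve the group, so $\Phi$ is defined for every diagram equivalent to $D$. Virtual, Mixed and OC moves do not change the data $o(i)$ and $\varepsilon_i$, hence do not change $F_D$.

For the other moves we use the following observation. Suppose that the face $\Theta[k,l]$ consists of rigid parameters. As it is convex, we can replace the edges $\Theta[l,l],\dots,\Theta[k,k]$ of $\gamma_D$ by the segment along which $\theta_k,\dots,\theta_l$ are raised together. The new loop lies in the face $\{\theta_k=\dots=\theta_l\}$ of $\Theta$, and we can choose $u$ with values in that face. We then say that we \emph{tie} $\theta_k,\dots,\theta_l$. If a diagram $D'$ is obtained by merging the arcs $a_k,\dots,a_l$ into one, this face is the simplex of $D'$, and the new loop is $\gamma_{D'}$.

\smallskip
\noindent\textbf{Reidemeister I.} The diagram $D'$ is obtained by deleting a crossing $i$ with $o(i)\in\{i-1,i\}$. Tie $\theta_{i-1}$ and $\theta_i$, using Lemma \ref{lem:rigid}(2). The component $F_i$ equals either $x_i-x_{i-1}$ or $U_i(x_i-x_{i-1})$. In the second case, multiply it by $U_i^{-1}$. Eliminating $x_i$ then gives $F_{D'}$.

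\smallskip
\noindent\textbf{Reidemeister II.} The diagram $D'$ is obtained by deleting a cancelling pair $i,i+1$. Tie $\theta_{i-1},\theta_i,\theta_{i+1}$, using Lemma \ref{lem:rigid}(3). Since $a_i$ is idle, we can eliminate $x_i$ by means of $F_i$. This turns $F_{i+1}$ into $x_{i+1}-x_{i-1}$, and eliminating $x_{i+1}$ gives $F_{D'}$.

\smallskip
\noindent\textbf{Reidemeister III.} The middle strand passes under the top one at a crossing $j$, with label $c$. The bottom strand passes under the other two at consecutive crossings $i$ and $i+1$, distinct from $j$, and $a_i$ is idle. Depending on orientations, the move changes the labels of these two crossings by
\[
 (a_{j-1}^{\delta},\,c)\longleftrightarrow(c,\,a_j^{\delta})
 \qquad\text{or}\qquad
 (c^{-1},\,a_{j-1}^{\delta})\longleftrightarrow(a_j^{\delta},\,c^{-1}),
\]
with $\delta=\pm1$. In both diagrams, tie $\theta_{j-1}$ and $\theta_j$, and eliminate $x_i$. The two systems now differ only in the component $x_{i+1}-U_{i+1}U_ix_{i-1}$. Where $F_j=0$, we have by \eqref{eq:R}
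\[
 U_j\,R(\delta\theta_{j-1},x_{j-1})=R(\delta\theta_j,x_j)\,U_j,
\]
so the product $U_{i+1}U_i$ is the same for both diagrams there. The two systems thus differ by a substitution.

\smallskip
\noindent\textbf{Endpoint moves.} Suppose that $a_m$ is idle and that $D'$ is obtained by deleting the last crossing. Tie $\theta_{m-1}$ and $\theta_m$, and eliminate $x_m$; this gives $F_{D'}$.

Suppose finally that $a_0$ is idle and that $D'$ is obtained by deleting the first crossing. Tie $\theta_0$ and $\theta_1$. Replace $U_1$ by $R(\tau\varepsilon_1\theta_{o(1)},x_{o(1)})$, and let $\tau$ decrease from $1$ to $0$. The zeros stay in $(S^3)^m$. Over a point of $\partial B$, a solution $(x_1,\dots,x_m)$ is a coloring of $D'$, except that its initial color $x_1$ is arbitrary. By transitivity and rigidity for $D'$, it is constant. As $o(1)\ge1$, the first equation then forces $x_1=\mathbf e$. Together with Remark \ref{rem:planar}, this shows that the homotopy is admissible. At $\tau=0$, eliminating $x_1$ gives $F_{D'}$.
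\end{proof}

\section{A non-trivial long knot with trivial Tube}\label{sec:K}

\subsection{Computation of $\Phi(K)$}

\begin{theorem}\label{thm:comp}
We have $\Phi(K)=1$.
\end{theorem}

The proof reduces to a fixed point problem on $S^3$, with parameters in a torus. Its last step is a hands-on instance of the Lefschetz formula for families of maps; compare \cite{Dold}.

\begin{proof}
\textbf{Step 1: a single equation.}
The six crossings of \eqref{eq:K} have labels
\[
 a_3,\quad a_0^{-1},\quad a_6,\quad a_6^{-1},\quad a_0,\quad a_3^{-1}.
\]
Eliminate the colors $x_1,x_2,x_4,x_5$ of the idle arcs. We are left with
\[
 \big(x_3-W\mathbf e,\ x_6-W^{-1}x_3\big),\qquad W=R(\theta_6,x_6)\,R(-\theta_0,\mathbf e)\,R(\theta_3,x_3).
\]
A substitution turns the second component into $x_6-\mathbf e$, and we eliminate $x_6$. Put $x=x_3$, $s=\theta_6-\theta_0$ and $t=\theta_3$. The remaining equation is
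\[
 H(s,t,x):=x-f(s,t,x),\qquad f(s,t,x):=R(s,\mathbf e)\,R(t,x)\,\mathbf e\ \in S^3.
\]
Along $\gamma_K$ we raise $\theta_6$, then $\theta_3$, then $\theta_0$, and come back along the diagonal. Thus $(s,t)$ runs once around the boundary of the square $[0,1]^2$. By Lemma \ref{lem:ops}(1), we get $\Phi(K)=\Arf(H)$, where the disk $B$ is now this square with rounded corners. Note that
\begin{equation}\label{eq:dH}
 d_xH(s,t,\mathbf e)=\diag\big(1,\ 1-e^{2\pi is}(1-e^{2\pi it})\big).
\end{equation}

\smallskip
\noindent\textbf{Step 2: a closed surface.}
Identify $\C^2$ with the quaternions, so that $\mathbf e=1$. For $x\in S^3$, the map $f$ is $1$-periodic in $s$ and in $t$. With $T:=\R^2/\Z^2$, we obtain a map
\[
 h\colon T\times S^3\to S^3,\qquad h(s,t,x):=x^{-1}f(s,t,x).
\]
Give $T\times S^3$ the product of the translation-invariant spin structure of $T$ and the unique one of $S^3$. Recall that, for this structure on $T$, the form $q$ equals $1$ on all non-zero classes, so that $\Arf(T)=1$.

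Perturb $f$ over the interior of $B$, keeping its values in $S^3$, so that $1$ is a regular value of $h$. Then $\widehat M:=h^{-1}(1)$ is a closed spin surface, and its part $M$ over $B$ is the zero set of $H$. At a point of $M$, the differential $dH$ agrees with $-x\cdot dh$ on vectors tangent to $B\times S^3$, and it preserves the radial component. So $H$ is transverse to $0$. The stable framings of $M$ defined by $H$ and by $h$ differ, up to homotopy, by a map which factors through $S^3$. They therefore give the same quadratic form, and $\Arf(H)=\Arf(M)$.

The rest of $\widehat M$ is a one-holed torus $P\subset T\times\{\mathbf e\}$, which is a neighborhood of the circles $\{s=0\}$ and $\{t=0\}$. By \eqref{eq:dH}, its normal framing along $\{s=0\}$ differs from the constant one by the loop $\diag(1,e^{2\pi it})$, which generates $\pi_1SO(4)$. This changes the value of $q$ on that circle from $1$ to $0$. Hence $\Arf(P)=0$, and
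\[
 \Phi(K)=\Arf(\widehat M).
\]

\smallskip
\noindent\textbf{Step 3: a cobordism.}
The spin cobordism class of $\widehat M$ is that of the preimage of any regular value of any map homotopic to $h$.

Let $O\subset S^3$ be a small ball around $1$. The map $(t,x)\mapsto R(t,x)\mathbf e$ sends $S^1\times\{1\}$ to $1$. It is therefore homotopic to a map $f_1\colon S^1\times S^3\to S^3$ which equals $1$ on $S^1\times O$ and has $-1$ as a regular value. The map $x\mapsto x^{-1}$ is homotopic to a map $\iota$ which equals $1$ outside $O$, and for which $-1$ is a regular value with a single preimage $x_*$. Then $h$ is homotopic to
\[
 h_1(s,t,x):=\iota(x)\cdot\big(R(s,\mathbf e)f_1(t,x)\big).
\]
Since $R(s,\mathbf e)$ fixes both $1$ and $-1$, we find
\[
 h_1^{-1}(-1)=\big(T\times\{x_*\}\big)\ \sqcup\ \big(S^1\times C\big),
\]
where $C=f_1^{-1}(-1)$ is a union of circles, and the factor $S^1$ is the $s$-circle.

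The first piece has constant normal framing, so its Arf invariant is $1$. The second is a union of tori. Along a circle $S^1\times\{\mathrm{pt}\}$, the differential of $h_1$ is a constant map followed by the action of $R(s,\mathbf e)$ on $T_{-1}S^3=\R\oplus\C$. This action makes one full turn in $\C$. Without it the circle would have the translation-invariant spin structure, with $q=1$; with it, $q=0$. Each of these tori thus has Arf invariant $0$, and $\Arf(\widehat M)=1$.
\end{proof}

\subsection{Non-injectivity}

\begin{proposition}\label{prop:trivial}
The welded graph of $K$ is trivial. Hence $\Tube(K)$ is smoothly isotopic, relative to its boundary, to the trivial annulus.
\end{proposition}

\begin{proof}
Start from \eqref{eq:K}. By the inverse of (C), replace $b$ on the path by an idle vertex $b^*$, joined to $b$ by an empty edge. Moves (OR) and (S) at $b^*$ give the w-forest with edges
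\[
 p\ed{1}b^*\ed{1}p'\qquad\text{and}\qquad b^*\ed{b\,p^{-1}p'}b.
\]
By (R3), the last label becomes $b$. By (OR) and (R1) it becomes empty, and we contract the edge.
\end{proof}

\begin{remark}
The isotopy can be seen directly. The surface $\Tube(K)$ is made of two disks $p,p'$ and a sphere $b$, joined by two tubes. Slide the foot of the second tube along the first one, from $b$ to $p$. Its core now reads $gg^{-1}=1$, so it joins $p$ and $p'$ into a trivial annulus. In the complement of this annulus and of the sphere, the core of the first tube reads $b$. This letter is removed by turning the foot of the tube around the sphere.
\end{remark}

\begin{theorem}\label{thm:main}
The welded arc, and the welded long knot, represented by $K$ are non-trivial, and their images under the Tube map are trivial. For every $n\ge1$, the $2^n$ welded string links $K_I$ are pairwise distinct, and all have trivial image under the Tube map.
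\end{theorem}

\begin{proof}
Non-triviality follows from Theorems \ref{thm:inv} and \ref{thm:comp}, and triviality of the images from Proposition \ref{prop:trivial}. Deleting all components of $K_I$ but the $i$th gives $K$ if $i\in I$, and $\1$ otherwise. So $K_I$ determines $I$.
\end{proof}

The same argument gives the following, which applies for instance to every pure welded braid.

\begin{corollary}
If the $i$th component of a welded string link $L$ is a trivial long knot, then $L$ and $L\cdot K_{\{i\}}$ are distinct and have the same image under the Tube map.
\end{corollary}

\section{From welded graphs back to string links}\label{sec:converse}

The aim of this section is the following converse to Proposition \ref{prop:trivial}.

\begin{theorem}\label{thm:converse}
We have $K\cdot K=\1$, so that the string links $K_I$ form a group isomorphic to $(\Z/2)^n$. Two $n$-component welded string links $L,L'$ have the same welded graph if and only if $L'=L\cdot K_I$ for some $I\subset\{1,\dots,n\}$.
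\end{theorem}

We will turn a w-forest into a string link by walking through it, and show that the choices involved only matter up to copies of $K$.

\begin{notation}
We write $[g,y]=g^{-1}y^{-1}gy$. We denote by $K_\pm$ the long knot
\[
 p\ed{k}b\ed{k^{-1}}p',\qquad\text{where } k=[b,p^{-1}p']^{\pm1}.
\]
\end{notation}

\begin{remark}\label{rem:local}
A copy of $K_\pm$ tied into a string link can be moved freely along its component. Indeed, its two relations imply $p=p'$, so any other over-pass can be moved across it by Lemma \ref{lem:words}(c). An under-pass can be moved across it by the Head Traversal Lemma of \cite[\S5.2]{MY}. Tying $K_\pm$ into a component is thus a well defined operation on welded string links, which can be performed at the top of that component.
\end{remark}

\subsection{Lifts of a w-forest}

Let $\Gamma$ be a w-forest with vertex set $V$. In each tree, choose a walk from the initial to the terminal vertex which meets every vertex. We call \emph{visits} the occurrences of vertices in these walks, and \emph{steps} the occurrences of edges. The visits of each walk are totally ordered. Let $\wt V$ be the set of all visits, and let $\pi\colon F(\wt V)\to F(V)$ be the natural map of free groups.

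For each edge $e$ of $\Gamma$, choose an element $\wt w_e\in F(\wt V)$ which $\pi$ maps to the label of $e$. Label each step along $e$ by $\wt w_e$ or by $\wt w_e^{-1}$, according to its direction. The walks then form a linear w-forest, which we call a \emph{lift} of $\Gamma$.

Since $\Gamma$ has no cycle, the product of the labels between two visits of a walk depends only on the two underlying vertices. This has two consequences.
\begin{itemize}
\item[$\circ$] Inserting a closed walk, whose new visits are idle, does not change the welded string link of a lift. This follows from Lemma \ref{lem:words}(a).
\item[$\circ$] If $v<v'$ are two visits of one vertex, then $v^{-1}v'$ is trivial modulo the relations of the steps between $v$ and $v'$.
\end{itemize}
We call such an element $v^{-1}v'$ a \emph{chord} of the vertex. A visit $c$ is \emph{inside} this chord if it belongs to the same walk and $v<c<v'$.

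\subsection{Some lemmas on a single edge}

Fix the walks, an edge $e\colon\sigma\to\tau$, and the elements $\wt w_{e'}$ for $e'\ne e$. For an arbitrary $w\in F(\wt V)$, let $L(w)$ be the welded string link obtained by taking $\wt w_e=w$. Each lemma below has a counterpart with the roles of $\sigma$ and $\tau$ exchanged, obtained by reversing $e$.

The first one uses an auxiliary edge to produce commutators. This device is modeled on the use of a third index in computations with elementary matrices, as in \cite{Tits}.

\begin{lemma}\label{lem:Q}
There is a quotient $Q_e$ of $F(\wt V)$ with the following properties.
\begin{enumerate}
\item The string link $L(w)$ depends only on the image of $w$ in $Q_e$.
\item The relations of the steps along edges other than $e$ hold in $Q_e$.
\item For each chord $y$, the map $g\mapsto[g,y]$ is a homomorphism from $Q_e$ to its center. It kills the visits which are not inside $y$, and all visits of the vertex of $y$.
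\end{enumerate}
\end{lemma}

\begin{proof}
Insert at the beginning of each walk a closed walk which goes through the whole tree five times. Let $\wt V^+\supset\wt V$ be the new set of visits. Let $A$ be the normal subgroup of $F(\wt V^+)$ generated by the relators of the steps along edges other than $e$, and by all commutators $[c,y]$, where $y$ is a chord and $c$ is a visit which is not inside $y$. Define $Q_e$ as the image of $F(\wt V)$ in $F(\wt V^+)/A$. Property (2) is clear.

To prove (1), we must insert a generator of $A$ at an arbitrary place of $w=w_1w_2$. For a relator, apply Lemma \ref{lem:words}(c) to each step along $e$ in turn.

For a commutator $[c,y]$ with $y=v^{-1}v'$, expand $c$ into an empty edge with ends $c$ and $c^*$, placed so that it does not lie between $v$ and $v'$. By Lemma \ref{lem:words}(a), we may replace $w$ by $w_1c^{-1}c^*w_2$ in all steps along $e$. We now apply Lemma \ref{lem:words}(c) three times.
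\begin{itemize}
\item[$\circ$] The steps between $v$ and $v'$ imply $y=1$. So we may relabel the new edge in such a way that its relation is $c^*=y^{-1}cy$.
\item[$\circ$] Using this relation, we replace $c^*$ by $y^{-1}cy$ in each step along $e$.
\item[$\circ$] All steps along $e$ again carry the same word or its inverse, so the steps between $v$ and $v'$ again imply $y=1$. We may thus make the new edge empty.
\end{itemize}
Contracting this edge, we obtain $L(w_1[c,y]w_2)$.

We turn to (3), and compute modulo $A$. Two visits $v<v'$ of one vertex commute, because $v$ is not inside $v^{-1}v'$. Now let $y=a^{-1}a'$ be a chord with $a,a'\in\wt V$, and let $b$ be a visit of another vertex, inside $y$. Choose new visits $a_1<b_1<a_2<b_2$ of these two vertices, in the inserted closed walk. If $g'$ commutes with $y$, then $[g'g,y]=[g,y]$, and likewise in the second variable. This gives
\[
 [b,a^{-1}a']=[b,a_1^{-1}a']=[b_1,a_1^{-1}a']=[b_1,a_1^{-1}a_2]=[b_2^{-1}b_1,\,a_1^{-1}a_2].
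\]
The four equalities hold, respectively, because $b$ commutes with $a_1^{-1}a$, because $b_1^{-1}b$ commutes with $a_1$ and $a'$, because $b_1$ commutes with $a_2^{-1}a'$, and because $b_2$ commutes with $a_1^{-1}a_2$. No element of $\wt V$ is inside $b_1^{-1}b_2$ or $a_1^{-1}a_2$. Hence $[b,y]$ is central in $Q_e$. So $y$ is central modulo the center of $Q_e$, and (3) follows.
\end{proof}

\begin{lemma}\label{lem:left}
For any visit $\sigma_0$ of $\sigma$, we have $L(\sigma_0^{\pm1}w)=L(w)$.
\end{lemma}

\begin{proof}
Subdivide each step along $e$, so as to create an empty edge at its $\sigma$-end. We relabel these edges one at a time, starting with those farthest from $\sigma_0$ along the walk. When the turn of an edge comes, let $v$ be its end nearest to $\sigma_0$. The product of the labels between $v$ and $\sigma_0$ is still trivial, so these edges imply $v=\sigma_0$. By Lemma \ref{lem:words}(b) and (c), we can label the edge by $v^{\pm1}$, and then by $\sigma_0^{\pm1}$, with the sign we need.
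\end{proof}

\begin{lemma}\label{lem:kappa}
Let $y=\sigma_1^{-1}\sigma_2$ be a chord of $\sigma$, and let $\tau_1$ be a visit of $\tau$ inside $y$. Then $L([\tau_1,y]^{\pm1}w)$ is obtained by tying $K_\pm$ into the component of $L(w)$ containing $e$.
\end{lemma}

\begin{proof}
Replace $e$ by three edges $e_0\colon\sigma\to\rho$, $e_1\colon\rho\to\tau$ and $e_2\colon\rho\to\beta$, where $\rho$ and $\beta$ are new vertices. Replace each step along $e$ by the walk $\sigma,\rho,\beta,\rho,\tau$ or its reverse. Write $L(w_0,w_1,w_2)$ for the string link obtained with $\wt w_{e_i}=w_i$.

Let $\beta_1$ be the last visit of $\beta$ before $\tau_1$. It is inside $y$. Setting $k=[\beta_1,y]^{\pm1}$, we claim that
\[
 L([\tau_1,y]^{\pm1}w)=L([\tau_1,y]^{\pm1},w,1)=L(k,w,1)=L(1,kw,k)=L(1,w,k).
\]
The first equality follows from Lemma \ref{lem:words}(a). So does the third one, since the visits of $\rho$ are idle. The other two use Lemma \ref{lem:Q}. The walk from $\beta_1$ to $\tau_1$ avoids $e_0$, so these visits are conjugate in $Q_{e_0}$, and $[\tau_1,y]=[\beta_1,y]$ in that group. In $Q_{e_1}$, the visit $\beta_1$ is conjugate to a visit of $\sigma$, so $k=1$ there.

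In $L(1,w,k)$, erase all excursions to $\beta$ except the one through $\beta_1$. What remains is the lift $L(w)$, with the segment $\rho_1\ed{k}\beta_1\ed{k^{-1}}\rho_2$ inserted. The other edges imply $\sigma_1=\rho_1$ and $\sigma_2=\rho_2$. By Lemma \ref{lem:words}(c), we may replace $y$ by $\rho_1^{-1}\rho_2$ in both labels of this segment, which turns it into $K_\pm$.
\end{proof}

\begin{lemma}\label{lem:order}
We have $K_+=K_-=K$ and $K\cdot K=\1$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a single edge $e\colon\sigma\to\tau$, with both marks at $\sigma$, and take the walk $\sigma_1,\tau_1,\sigma_2,\tau_2,\sigma_3$. Put $y=\sigma_1^{-1}\sigma_2$, $z=\tau_1^{-1}\tau_2$ and $\kappa=[\tau_1,y]$. Then $L(1)=\1$, $L(\kappa)=K_+$ and $L(\tau_1y)=K$. In $Q_e$ we have $\tau_1y=y\kappa\tau_1$, since $\kappa$ is central. So $K=K_+$, by Lemma \ref{lem:left} and its counterpart.

By Lemma \ref{lem:Q}(3), we have $[z,y]=\kappa^{-1}$ and $[y,z]=[\sigma_2,z]$ in $Q_e$. Hence $\kappa=[\sigma_2,z]$. When $e$ is reversed, this label becomes $[\sigma_2,z]^{-1}$, and Lemma \ref{lem:kappa} for the reversed edge gives $L(\kappa)=K_-$.

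Finally, Lemma \ref{lem:kappa} gives $\1=L(\kappa^{-1}\kappa)=K_+\cdot K_-$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:converse}}

Write $L\approx L'$ if $L'=L\cdot K_I$ for some $I$. By Lemma \ref{lem:order}, this is an equivalence relation.

\begin{proposition}\label{prop:lifts}
Any two lifts of a w-forest are $\approx$-equivalent.
\end{proposition}

\begin{proof}
If $\omega$ and $\omega'$ are the two walks in a tree, then $\omega\,\omega^{-1}\omega'$ is obtained from each of them by inserting a closed walk. We may therefore assume that both lifts use the same walks. Changing one edge at a time, we may also assume that they are $L(w)$ and $L(w')$ for some edge $e\colon\sigma\to\tau$, with $\pi(w)=\pi(w')$. Then $w^{-1}w'$ lies in the normal closure of the chords.

We work in $Q_e$. The chords of the other trees are trivial, by Lemma \ref{lem:Q}(2). Let $v$ be a vertex of the tree of $e$, say on the side of $\sigma$. Each visit of $v$ is joined to a visit of $\sigma$ by a part of the walk which avoids $e$. It is thus conjugate to this visit, by an element which depends only on $v$. It follows that every visit of this tree is conjugate to a visit of $\sigma$ or of $\tau$, and that every non-trivial chord is conjugate to a chord of $\sigma$ or of $\tau$, or to the inverse of one.

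Let $Z$ be the central subgroup generated by the elements $[\tau_1,y]$ of Lemma \ref{lem:kappa} and by their counterparts. By Lemma \ref{lem:Q}(3) and the preceding paragraph, the chords of $\sigma$ and of $\tau$ are central in $Q_e/Z$. Hence
\[
 w'=\zeta\,P\,w\,P'\quad\text{in } Q_e,
\]
where $\zeta\in Z$, and where $P$ and $P'$ are words in the visits of $\sigma$ and of $\tau$, respectively. The factors $P$ and $P'$ do not change the string link, by Lemma \ref{lem:left}. Each generator of $Z$, or its inverse, ties a copy of $K$ into it, by Lemmas \ref{lem:kappa} and \ref{lem:order}. We conclude by Remark \ref{rem:local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
The first assertion follows from Lemma \ref{lem:order} and Theorem \ref{thm:main}. By Proposition \ref{prop:trivial}, the string links $L$ and $L\cdot K_I$ have the same welded graph.

Conversely, Proposition \ref{prop:lifts} assigns a $\approx$-class to each w-forest, and a linear w-forest is a lift of itself. It remains to check that this class is preserved by the moves of Section \ref{sec:graphs}. For each move, we are free to choose a convenient lift.

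Move (OR) does not change the lifts. For (C), lift the empty label to $1$ and contract all steps along the edge. For (S), choose a lift in which all visits of the vertex are idle, and lift the common prefix in the same way on all edges; once these visits are erased, the two lifts coincide. Move (R1) is Lemma \ref{lem:left}. For (R3), lift the inserted relator to the relator of one step along the other edge, and apply Lemma \ref{lem:Q}(1) and (2).
\end{proof}

\section{Closing remarks and questions}\label{sec:end}

\subsection{Closed knots}

Closing up $K$ merges the arcs $p$ and $p'$, and Reidemeister I and II moves then remove all crossings. Moreover, once one color is fixed, a closed diagram has one more equation than unknowns, so the construction of $\Phi$ does not carry over. We therefore do not settle whether the Tube map is injective on closed welded knots up to global reversal, as asked in \cite{Audoux,Winter2}, nor the conjecture of \cite{AMY} for closed links.

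\subsection{The rest of the kernel}

By Theorem \ref{thm:converse}, welded moves together with the single move $K\leftrightarrow\1$ give a Reidemeister theorem for ribbon annuli if and only if the Tube map is injective on the welded graphs of string links. This is a version of the problem of Y.~Nakanishi and Y.~Marumoto on stable equivalence of ribbon presentations; see \cite{Winter2}. A.~Kawauchi states a positive answer for closed ribbon surface-links in \cite{Kawauchi}. We do not use that statement. It is not in conflict with Theorem \ref{thm1}, since it concerns moves on ribbon presentations, under which $K$ is trivial.

\subsection{Other knot groups}

The hypothesis on the group enters the definition of $\Phi$ only through Lemma \ref{lem:rigid}(1), which makes the boundary of the surface connected. For a general long knot, the non-abelian representations of the group contribute further boundary. We do not know for which welded long knots $L$ one has $L\cdot K=L$. By Theorem \ref{thm:converse}, these are exactly the welded long knots which are determined by their welded graph.

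\begin{thebibliography}{99}

\bibitem{Audoux} B.~Audoux. On the welded Tube map. arXiv:1408.5479.

\bibitem{ABMW} B.~Audoux, P.~Bellingeri, J.-B.~Meilhan, and E.~Wagner. Homotopy classification of ribbon tubes and welded string links. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)}, 17:713--761, 2017.

\bibitem{AMY} B.~Audoux, J.-B.~Meilhan, and A.~Yasuhara. Welded graphs, Wirtinger groups and knotted punctured spheres. arXiv:2311.01922.

\bibitem{WKO1} D.~Bar-Natan and Z.~Dancso. Finite-type invariants of w-knotted objects, I: w-knots and the Alexander polynomial. \emph{Algebr. Geom. Topol.}, 16:1063--1133, 2016.

\bibitem{Boyle} J.~Boyle. Classifying $1$-handles attached to knotted surfaces. \emph{Trans. Amer. Math. Soc.}, 306:475--487, 1988.

\bibitem{BH} T.~Brendle and A.~Hatcher. Configuration spaces of rings and wickets. \emph{Comment. Math. Helv.}, 88:131--162, 2013.

\bibitem{DM} Z.~Dancso and T.~Malliaras Gavrielatos. A Reidemeister theorem for solid ribbon torus links. arXiv:2407.02734.

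\bibitem{Dold} A.~Dold. The fixed point index of fibre-preserving maps. \emph{Invent. Math.}, 25:281--297, 1974.

\bibitem{FRR} R.~Fenn, R.~Rim\'anyi, and C.~Rourke. The braid-permutation group. \emph{Topology}, 36:123--135, 1997.

\bibitem{HK} M.~Heusener and J.~Kroll. Deforming abelian $SU(2)$-representations of knot groups. \emph{Comment. Math. Helv.}, 73:480--498, 1998.

\bibitem{IK} A.~Ichimori and T.~Kanenobu. Ribbon torus knots presented by virtual knots with up to four crossings. \emph{J. Knot Theory Ramifications}, 21, 2012.

\bibitem{Johnson} D.~Johnson. Spin structures and quadratic forms on surfaces. \emph{J. London Math. Soc. (2)}, 22:365--373, 1980.

\bibitem{Kawauchi} A.~Kawauchi. Faithful equivalence of equivalent ribbon surface-links. \emph{J. Knot Theory Ramifications}, 27, 2018.

\bibitem{Kirby} R.~Kirby. \emph{The topology of $4$-manifolds}. Lecture Notes in Math. 1374, Springer, 1989.

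\bibitem{Lin} X.-S.~Lin. A knot invariant via representation spaces. \emph{J. Differential Geom.}, 35:337--357, 1992.

\bibitem{MY} J.-B.~Meilhan and A.~Yasuhara. Arrow calculus for welded and classical links. \emph{Algebr. Geom. Topol.}, 19:397--456, 2019. arXiv:1703.04658.

\bibitem{Pontryagin} L.~S.~Pontryagin. Smooth manifolds and their applications in homotopy theory. \emph{Amer. Math. Soc. Transl. (2)}, 11:1--114, 1959.

\bibitem{Satoh} S.~Satoh. Virtual knot presentation of ribbon torus-knots. \emph{J. Knot Theory Ramifications}, 9:531--542, 2000.

\bibitem{Tits} J.~Tits. Syst\`emes g\'en\'erateurs de groupes de congruence. \emph{C. R. Acad. Sci. Paris S\'er. A}, 283:693--695, 1976.

\bibitem{Winter} B.~Winter. The classification of spun torus knots. \emph{J. Knot Theory Ramifications}, 18:1287--1298, 2009.

\bibitem{Winter2} B.~Winter. Virtual, welded, and ribbon links in arbitrary dimensions. arXiv:1407.0421.

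\bibitem{Yajima} T.~Yajima. On the fundamental groups of knotted $2$-manifolds in the $4$-space. \emph{J. Math. Osaka City Univ.}, 13:63--71, 1962.

\end{thebibliography}

\end{document}
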